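# Optimal tests of temporal constancy of the spectrum under arbitrary mixing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of stationarity are usually calibrated for short-memory processes, although a stationary process with longer memory can imitate a time-varying spectrum. We determine how small a time variation can be detected when the null hypothesis contains all strictly stationary processes whose mixing coefficients are bounded by an arbitrary nonincreasing sequence $a(k)$. For locally stationary, possibly nonlinear alternatives with smoothness $s\ge1/2$ in time and $r>1/2$ in frequency, the minimax rate of separation in $L_2$ is
$$\max\{n^{-2/(4+1/s+1/r)},\ (m_n/n)^s\},\qquad m_n=\min\{m:\ na(m)\le m\}.$$
This holds for all such $s,r$ under absolute regularity, and for $s\le r$ under strong mixing. For $r<s$, strong mixing can be strictly harder. The rate is attained by an explicit test whose level is guaranteed at every sample size, without moment conditions.

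## 1. Introduction

A stretch of unusual spectral behavior in a time series has two possible explanations. The law of the series may change over time, or the series may be stationary and have long excursions. Tests of stationarity usually exclude the second explanation by imposing linearity, summable cumulants or fast decay of dependence. This leaves open how much dependence can be allowed under the null hypothesis, and what the smallest detectable departure from stationarity then is.

This paper answers both questions. The null hypothesis is restricted only by a bound $a(k)$ on its mixing coefficients, and departures are measured by the $L_2$-distance between the local spectral density and its time average. The minimax rate of separation is the maximum of two terms. The first cannot be improved even if the null hypothesis is Gaussian white noise. The second is the size of a smooth episode of length $m_n$, the longest episode that a stationary process in the class can be expected to produce during $n$ observations. For $a(k)\asymp k^{-\gamma}$, dependence leaves the rate unchanged exactly when
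$$\gamma\ge\gamma^*=\frac{2}{4s-1+s/r}.\tag{1.1}$$
For smoothness two in both variables this threshold is $1/4$, well inside the range of non-summable mixing coefficients.

The test compares vectors of local autocovariances. Their dimension grows with $n$, so under strong mixing they cannot in general be coupled with independent vectors. We avoid coupling by arranging the comparisons outward from a center and passing them through a function that factors through a Hilbert space. This gives a finite-sample inequality which does not involve the dimension.

The testing problem goes back to Priestley and Subba Rao (1969). Paparoditis (2009) proposed an $L_2$-test and derived its limit distributions for linear processes. Other procedures are due to Dette *et al.* (2011), Dwivedi and Subba Rao (2011) and Preuß *et al.* (2013), and the local power of several tests was compared by Paparoditis and Preuß (2016). Yang and Zhou (2022) and Ding and Zhou (2023) allow nonlinear short-memory processes. These tests are calibrated asymptotically. Minimax results exist for related problems: breaks in a smooth spectrum (Casini and Perron (2024)), equality of two spectra (Nadin *et al.* (2026)) and constancy of volatility (Brutsche and Riepl (2026)). Butucea *et al.* (2024) showed that sufficiently smooth Gaussian locally stationary models are asymptotically equivalent to bivariate white noise.

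The first term of our rate has the form familiar from white noise models (Ingster and Suslina (2003)), and its lower bound follows Ingster's method. What is new is the nonparametric null hypothesis, the exact price of dependence and the difference between the two mixing conditions. The block length $m_n$ is familiar from the blocking technique of Berbee (1979) and Yu (1994). Deb and Mukherjee (2024) found that independent-data rates in estimation can survive non-summable mixing. That rare changes of regime resemble long memory was stressed by Diebold and Inoue (2001). Our statistic borrows the idea of betting on antisymmetric comparisons from Shekhar and Ramdas (2024) and Saha and Ramdas (2024), and its analysis uses a covariance inequality of Dehling and Philipp (1982).

Section 2 introduces the hypotheses and the basic statistics. Section 3 constructs the test and bounds its level. Section 4 contains the minimax results. Section 5 treats unknown smoothness and unknown mixing coefficients. All proofs are in Section 6.

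## 2. Basic statistics

### 2.1. Preliminary considerations

For a strictly stationary real process $\{X_t\}$, let
$$\alpha(k)=\sup\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(X_t,t\le0),\ B\in\sigma(X_t,t\ge k)\}.$$
Let $\beta(k)$ be the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$ and the product of their laws.

Fix a nonincreasing sequence $a:\mathbb N\to[0,1]$. The null hypothesis $\mathcal H_\alpha$ consists of the laws of $(X_1,\dots,X_n)$ under all strictly stationary processes with $\alpha(k)\le a(k)$ for every $k$. The class $\mathcal H_\beta\subset\mathcal H_\alpha$ is defined in the same way with $\beta(k)$. Put
$$m_n=\min\{m\in\mathbb N:\ na(m)\le m\}\le n.$$

To describe the alternatives, fix $s\ge1/2$, $r>1/2$ and $M\ge4$, and put $\nu=1/s+1/r<4$. We write $|\cdot|$ for Euclidean and $\ell_2$ norms, and $\|\cdot\|$ for the norm of $L_2([0,1];\ell_2)$. Let $\Pi_K$ be the orthogonal projection onto functions that are polynomials of degree at most $\lfloor s\rfloor$ on each of the $K$ cells $((i-1)/K,i/K]$. Under the alternative, the law of $(X_1,\dots,X_n)$ may depend on $n$.

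**Assumption 1.** *There is a function $c(u)=(c(u,l))_{l\ge0}$ such that*

(i) $\displaystyle\sum_{l=0}^{n-1}\sum_{t=1}^{n-l}\int_{(t-1)/n}^{t/n}\{EX_tX_{t+l}-c(u,l)\}^2\,du\le M^2/n$;

(ii) $\|c-\Pi_Kc\|\le MK^{-s}$ *for all* $K\ge1$;

(iii) $\sum_{l\ge L}\int_0^1c(u,l)^2du\le M^2(1+L)^{-2r}$ *for all* $L\ge0$.

Suppose that each $X_t$ is a function of i.i.d. variables $(\varepsilon_i)_{i\in\mathbb Z}$, and let $X_t^{(i)}$ result from replacing $\varepsilon_i$ by an independent copy. Following Wu (2005), define
$$\delta(j)=\max_{t\le n}\|X_t-X_t^{(t-j)}\|_4,\qquad \Theta(k)=\sum_{|j|\ge k}\delta(j).$$

**Assumption 2.** *The $X_t$ are of this form, $EX_t=0$, $\Theta(0)\le M$ and $\Theta(n^{s/(s+r)})\le Mn^{-1/2}$.*

Assumption 1(ii) covers Hölder and Sobolev smoothness $s$. For $s=1/2$ it covers functions of bounded variation, and hence change-points. Assumption 2 holds, for large $M$, whenever $\delta$ decays geometrically. Each process in the class of Paparoditis (2009) satisfies both assumptions with $(s,r)=(2,1)$, and also with $(s,r)=(1,1)$.

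The local spectral density in the sense of Dahlhaus (1997) is $f(u,\lambda)=(2\pi)^{-1}\sum_{l\in\mathbb Z}c(u,|l|)e^{-il\lambda}$. Let $g(\lambda)=\int_0^1f(u,\lambda)du$ and $\bar c=\int_0^1c(u)du$. We measure nonstationarity by
$$\Delta=\|c-\bar c\|\le M.$$
By Parseval's identity, $\iint(f-g)^2$ lies between $\Delta^2/(2\pi)$ and $\Delta^2/\pi$. If $g$ is bounded away from zero and infinity, $\Delta^2$ is therefore equivalent to the measure $\iint(f/g-1)^2$ of Paparoditis (2009).

Let $\mathcal F_n(\rho)$ be the set of laws satisfying Assumptions 1 and 2 with $\Delta\ge\rho$. The minimax risk for a null hypothesis $\mathcal H$ is
$$\mathcal R_n(\mathcal H,\rho)=\inf_\phi\Big\{\sup_{P\in\mathcal H}E_P\phi+\sup_{P\in\mathcal F_n(\rho)}E_P(1-\phi)\Big\},$$
where the infimum is over all tests. Finally, put
$$\rho_n^0=n^{-2/(4+\nu)},\qquad \rho_n^*=\max\{\rho_n^0,\ (m_n/n)^s\}.\tag{2.1}$$

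### 2.2. Differences of local autocovariances

Let $L\le m$ be positive integers and $J=\lfloor n/(6m)\rfloor$. For $k=1,\dots,2J$, put $T_k=\{3m(k-1)+1,\dots,3m(k-1)+m\}$ and
$$Z_k=\Big(\frac1m\sum_{t\in T_k}X_tX_{t+l}\Big)_{l=0,\dots,L-1}.$$
These are the Fourier coefficients of a local lag-window spectral estimator. Observations entering different $Z_k$ are more than $m$ time units apart.

For a scale $H>0$ we use one of two odd maps of $\mathbb R^L$:
$$\psi(z)=z\,e^{-|z|^2/(2H)}\quad\text{(damped version)},\qquad \psi(z)=z\quad\text{(undamped version)}.$$
Both are 1-Lipschitz, and the damped map satisfies $|\psi|^2\le H/e$. For $1\le i<j\le J$, define
$$W_{ij}=H^{-1}\big\langle\psi(Z_{2i}-Z_{2j-1}),\ \psi(Z_{2i-1}-Z_{2j})\big\rangle.$$
The two arguments of $\psi$ estimate the same spectral difference from disjoint data. Thus $W_{ij}$ tends to be positive when the spectra in blocks $i$ and $j$ differ.

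## 3. Testing the null hypothesis

### 3.1. The test statistic

Let $\chi$ be the projection of $\mathbb R$ onto $[-1/2,1/2]$, and put $\Lambda(x)=\log(1+\chi(x))$. The statistic is
$$S=S(m,L,H)=\frac1{2J}\sum_{1\le i<j\le J}\Lambda(W_{ij}),\tag{3.1}$$
with $S=0$ if $J<2$.

**Theorem 3.1.** *For every strictly stationary process, all $n$, $L\le m$ and $H$, and all $x,y>0$, the damped statistic satisfies*
$$P(S>x+y)\le e^{-x}+\frac{n\,\alpha(m)}{m\,y}.$$
*The undamped statistic satisfies the same inequality with $\beta(m)$ in place of $\alpha(m)$.*

The bound does not involve $L$, the moments of the process or its spectral density.

### 3.2. Critical values

Put $t(w)=\log(2/w)+2/w$. Given a level $\eta\in(0,1)$ and a radius $\rho\in[\rho_n^*,1]$, choose
$$m=\lceil n\rho^{1/s}\rceil,\qquad L=\lceil\rho^{-1/r}\rceil,\qquad H_q=2^q\rho^{2-1/s}.$$
Then $L\le m$ and $m\ge m_n$. The test $\phi_{n,\rho}$ rejects if
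$$S(m,L,H_q)>t\Big(\frac{\eta}{q(q+1)}\Big)\quad\text{for some }q\ge1.\tag{3.2}$$
Since $S$ is bounded, only finitely many $q$ matter. The test does not depend on $M$.

**Theorem 3.2.** *For every $n$, the damped test has level $\eta$ on $\mathcal H_\alpha$ and the undamped test has level $\eta$ on $\mathcal H_\beta$. For $n\ge n_0(s,r,M)$, both also have level $\eta$ on the class of strictly stationary processes satisfying Assumption 2.*

The last assertion covers linear processes that are not mixing. Throughout, the null hypothesis is strict stationarity; changes confined to higher moments may lead to rejection.

## 4. Power properties

Put $\kappa=(4-\nu)/(8+2\nu)\in(0,1/2)$.

**Theorem 4.1.** *Let $\rho\in[\rho_n^*,1]$, and for the damped version let also $\rho\ge n^{-r/(2r+1)}$. There are constants $C,n_0$ depending only on $(s,r,M)$, and $C_\eta$ depending also on $\eta$, such that*
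$$\sup_{P\in\mathcal F_n(R\rho)}P(\phi_{n,\rho}=0)\le C(R^{-1/s}+n^{-\kappa})$$
*for all $n\ge n_0$ and $R\ge C_\eta$.*

### 4.1. The minimax rate

The next theorem is our main result.

**Theorem 4.2.** *Let $a$ be any nonincreasing sequence in $[0,1]$. Then*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathcal R_n(\mathcal H_\beta,R\rho_n^*)=0,\qquad \lim_{R\to0}\liminf_{n\to\infty}\mathcal R_n(\mathcal H_\beta,R\rho_n^*)=1.$$
*The second relation always holds for $\mathcal H_\alpha$ as well. The first holds for $\mathcal H_\alpha$ if $\rho_n^*\ge n^{-r/(2r+1)}$ for all large $n$, and in particular for every $a$ if $s\le r$.*

Since $\rho_n^*\to0$ if and only if $a(k)\to0$, any prescribed rate of mixing, however slow, permits uniformly consistent testing. The lower bound uses only Gaussian alternatives and null processes that are uncorrelated and have uniformly bounded moments of each order. Moment conditions on the null hypothesis therefore cannot improve the rate.

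**Corollary 4.1.** *If $a(k)\asymp k^{-\gamma}$ with $\gamma>0$, the minimax rate for $\mathcal H_\beta$, and for $\mathcal H_\alpha$ when $s\le r$, is*
$$n^{-2/(4+\nu)}\ \text{ if }\gamma\ge\gamma^*,\qquad n^{-s\gamma/(1+\gamma)}\ \text{ if }\gamma\le\gamma^*,$$
*with $\gamma^*$ as in (1.1).*

This follows from $m_n\asymp n^{1/(1+\gamma)}$. In the isotropic case $s=r$, the first rate is $n^{-s/(2s+1)}$ and $\gamma^*=1/(2s)$. For $\gamma<\gamma^*$, any test whose power tends to one uniformly at a distance $o(\rho_n^*)$ has size tending to one on $\mathcal H_\beta$.

### 4.2. Strong mixing versus absolute regularity

Some restriction on $\mathcal H_\alpha$ in Theorem 4.2 is necessary. When the spectrum is rougher in frequency than in time, a strongly mixing process can spread weak dependence over many frequencies.

**Theorem 4.3.** *Let $1\le r<s$ and $a(k)=k^{-\gamma}$ with $0<\gamma\le r-1/2$. Define $\mu$ by*
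$$\frac1\mu=\frac1s+\frac{2+1/r}{1+\gamma}.$$
*If $\mu<2/(4+\nu)$, then $\mathcal R_n(\mathcal H_\alpha,n^{-\mu}/\log^4n)\to1$. These conditions hold for all $\gamma$ in a neighborhood of $\gamma^*$, and there $n^{-\mu}/\rho_n^*$ grows like a power of $n$.*

For example, let $(s,r)=(2,1)$ and $\gamma=2/9$. The rate under absolute regularity is $n^{-4/11}$, whereas under strong mixing no test improves on $n^{-22/65}$ by more than a logarithmic factor.

For $r<s$, Theorem 4.1 gives the upper bound $\max\{\rho_n^*,n^{-r/(2r+1)}\}$ under strong mixing. We have not determined the exact rate when the second term dominates.

## 5. Applications

### 5.1. Choosing the testing parameters

The smoothness need not be known. Let $\mathcal T_n$ be the set of triples $(m,L,H)$ of powers of two with $m_n\le m\le n/12$, $1\le L\le m$ and $n^{-2}\le H\le n^2$. Reject if $S(m,L,H)>t(\eta/\#\mathcal T_n)$ for some triple in $\mathcal T_n$.

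**Theorem 5.1.** *For every $n$, this test has level $\eta$ on $\mathcal H_\beta$ in its undamped version and on $\mathcal H_\alpha$ in its damped version. For every $(s,r,M)$, with $s\le r$ in the damped version, its power tends to one uniformly on $\mathcal F_n(\rho_n^*\log^{4s}n)$.*

The critical values are conservative. They are designed for uniform validity, and we make no claim about optimal constants.

### 5.2. Unknown mixing coefficients

The damped tests use the mixing bound only through the inequality $n\alpha(m_n)\le m_n$. With the default choice $a(k)=1/k$, they have level $\eta$ for all large $n$ under every stationary process with $k\alpha(k)\to0$, and so under every process with summable strong mixing coefficients. By Corollary 4.1, this choice does not affect the rate in any isotropic class.

The mixing bound can also be dropped altogether. By Theorem 3.1, for every strictly stationary process the damped statistic satisfies
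$$\alpha(m)\ge\frac{\eta m}{2n}\{S-\log(2/\eta)\}$$
with probability at least $1-\eta$. A large value of $S$ thus shows either that the series is not stationary, or that it has a stated amount of dependence at lag $m$. This finite-sample bound complements the consistent estimators of Khaleghi and Lugosi (2023).

## 6. Auxiliary results and proofs

Unless stated otherwise, constants $C$ and the meaning of "large $n$" depend only on $(s,r,M)$. We use the elementary facts that $\Lambda$ is 2-Lipschitz, $|\Lambda|\le\log2$, $\Lambda(0)=0$ and $\Lambda(x)\ge x-x^2$ for all $x$. The following range of parameters covers both tests.

**Assumption 3.** $\rho\in[\rho_n^0,1]$, $\ n\rho^{1/s}\le m\le2n\rho^{1/s}$ *and* $\rho^{-1/r}\le L\le2\rho^{-1/r}$.

Because $\nu<4$, this implies for large $n$ that
$$L\log_2n\le n^{s/(s+r)}\le m/2,\qquad \frac{L}{m\sqrt n}\le2n^{-3/2}\rho^{-\nu}\le2n^{-\kappa}\rho^2.\tag{6.1}$$

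The first lemma is a form of the inequality of Dehling and Philipp (1982).

**Lemma 6.1.** *Let $\mathcal A,\mathcal B$ be $\sigma$-fields with strong mixing coefficient $\alpha$. If $Y$ is $\mathcal B$-measurable with values in the unit ball of a separable real Hilbert space, then $E|E(Y|\mathcal A)-EY|\le8\alpha$.*

**Proof.** Grothendieck's inequality states that, for any real matrix $(g_{ij})$ and vectors $u_i,y_j$ in the unit ball,
$$\Big|\sum g_{ij}\langle u_i,y_j\rangle\Big|\le K_G\max_{\sigma_i,\sigma_j'=\pm1}\sum g_{ij}\sigma_i\sigma'_j,$$
where $K_G<2$ (Krivine (1979)). Take $g_{ij}=P(A_i\cap B_j)-P(A_i)P(B_j)$ for finite partitions in $\mathcal A$ and $\mathcal B$. The maximum is then at most $4\alpha$. Approximation by simple functions gives $E\langle U,Y-EY\rangle\le8\alpha$ for every $\mathcal A$-measurable $U$ in the unit ball. Choose $U$ to be the direction of $E(Y|\mathcal A)-EY$. □

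**Lemma 6.2.** *Under Assumptions 2 and 3, for large $n$, $\operatorname{Cov}(Z_k)\preceq(C/m)I$. Moreover, there are independent vectors $Z_k^*$, each distributed as $Z_k$, such that the statistic $S^*$ computed from them satisfies*
$$E|S-S^*|\le Cn^{-\kappa}\,\frac JH\,\rho(\rho+\bar d),\qquad \bar d^{\,2}=\frac1J\sum_k|EZ_k-\bar z|^2,$$
*for every $H$ and every $\bar z\in\mathbb R^L$.*

**Proof.** Decompose $X_t$ into its martingale differences with respect to $\sigma(\varepsilon_j,j\le i)$. The $i$th difference has $L_4$-norm at most $\delta(t-i)$. Burkholder's inequality, applied for each fixed value of $t-i$, gives
$$\Big\|\sum_ty_tX_t\Big\|_4\le C\,\Theta(0)|y|.\tag{6.2}$$
Let $|y|=1$ and $Q=m\langle y,Z_k\rangle$. Let $T_k^+$ be the interval of $2m$ integers starting where $T_k$ starts. With $y_l=0$ outside $0\le l<L$,
$$Q-Q^{(i)}=\sum_{t\in T_k}(X_t-X_t^{(i)})\sum_ly_lX_{t+l}+\sum_{t'\in T_k^+}(X_{t'}-X_{t'}^{(i)})\sum_{t\in T_k}y_{t'-t}X_t^{(i)}.$$
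By (6.2), $\|Q-Q^{(i)}\|_2\le C\sum_{t\in T_k^+}\delta(t-i)$. The Efron–Stein inequality yields
$$\operatorname{Var}Q\le\tfrac12\sum_i\|Q-Q^{(i)}\|_2^2\le Cm,$$
which is the first assertion.

Let $E_k$ be the set of integers at distance less than $m/2$ from $T_k^+$. These sets are disjoint. Compute $Z_k^*$ after replacing the innovations outside $E_k$ by fresh copies, chosen independently for each $k$. The $Z_k^*$ are then independent. The Efron–Stein inequality, applied conditionally on the innovations in $E_k$, gives
$$E(Q-Q^*)^2\le\sum_{i\notin E_k}\|Q-Q^{(i)}\|_2^2\le Cm\,\Theta(m/2)^2.$$
Summing over coordinates and using (6.1), we get $E|Z_k-Z_k^*|^2\le CL/(mn)$.

Write $U,U'$ for the two differences entering $W_{ij}$. Then
$$|\Lambda(W_{ij})-\Lambda(W_{ij}^*)|\le\frac2H\big(|U-U^*|\,|U'|+|U^*|\,|U'-U'^*|\big).$$
Since $E|U|^2\le|EU|^2+CL/m$, and likewise for $U'$, the Cauchy–Schwarz inequality gives
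$$E|S-S^*|\le C\frac JH\sqrt{\frac L{mn}}\Big(\bar d+\sqrt{\frac Lm}\Big).$$
The claim follows from (6.1) and $\kappa<1/2$. □

**Lemma 6.3.** *Let Assumptions 1 and 3 hold. For each $\theta>0$ there is $C_\theta$ such that, if $\Delta\ge C_\theta\rho$ and $n$ is large, there are $\bar z,p_1,\dots,p_J\in\mathbb R^L$ with*
$$\max_i|p_i|^2\le C_\theta\Delta^{2-1/s},\qquad \frac1J\sum_i|p_i|^2\le2\Delta^2,\qquad\frac1J\sum_i|p_i-\bar p|^2\ge\frac{\Delta^2}2,$$
*where $\bar p$ is the mean of the $p_i$, and*
$$\frac1J\sum_{k=1}^{2J}|EZ_k-\bar z-p_{\lceil k/2\rceil}|^2\le\theta\Delta^2.$$

**Proof.** Here $C$ depends only on $s$. Fix a small $\vartheta>0$, and let $K$ be the least positive integer with $MK^{-s}\le\vartheta\Delta$. Then $K\le2(M/(\vartheta\Delta))^{1/s}$. Taking $C_\theta$ large, we may assume that $M\rho\le\vartheta\Delta$ and $6Km/n\le\vartheta^2$.

Obtain $G$ from $\Pi_Kc-\bar c$ by setting the coordinates $l\ge L$ to zero. Then
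$$\int_0^1G=0,\qquad\|G\|\le\Delta,\qquad\|c-\bar c-G\|\le2\vartheta\Delta.$$
On each cell $E$ of $\Pi_K$, equivalence of norms for polynomials gives
$$\sup_E|G|^2+K^{-2}\sup_E|G'|^2\le CK\int_E|G|^2.\tag{6.3}$$
Let $p_i$ be the mean of $G$ over $I_i=(6m(i-1)/n,6mi/n]$. The bound on $\max|p_i|$ follows from (6.3).

Let $\tilde G$ equal $p_i$ on $I_i$ and zero on the remaining interval $(6mJ/n,1]$. By the derivative bound in (6.3), the intervals $I_i$ contained in one cell contribute at most $C(Km/n)^2\Delta^2$ to $\|G-\tilde G\|^2$. The other intervals, including the remaining one, have length at most $6m/n$, and each cell meets at most two of them. They contribute at most $C(Km/n)\Delta^2$. Hence $\|G-\tilde G\|\le C\vartheta\Delta$.

It follows that $(1-C\vartheta)\Delta\le\|\tilde G\|\le\Delta$ and $|\bar p|\le2|\int(\tilde G-G)|\le C\vartheta\Delta$. As $1/2\le6mJ/n\le1$, the second and third bounds hold for small $\vartheta$.

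Finally, let $\bar z$ consist of the first $L$ coordinates of $\bar c$. Apply Jensen's inequality on $\bigcup_{t\in T_k}((t-1)/n,t/n]\subset I_{\lceil k/2\rceil}$, together with Assumption 1(i). The last sum in the lemma is then at most
$$\frac{2n}{mJ}\Big(\frac{M^2}n+\|c-\bar c-\tilde G\|^2\Big)\le C\vartheta^2\Delta^2,$$
because $n^{-1/2}\le\rho$. □

**Lemma 6.4.** *There are absolute constants $c_0,C>0$ with the following property. Let $U,U'$ be independent vectors in $\mathbb R^L$ with means $d,d'$ and covariance matrices at most $vI$. Let $p\in\mathbb R^L$ and $\zeta^2=|d-p|^2+|d'-p|^2$. Suppose that $|p|^2\le c_0H$ and $v\le c_0H$, and in the damped version also $Lv\le c_0H$. Then $Y=\Lambda(\langle\psi(U),\psi(U')\rangle/H)$ satisfies*
$$EY\ge\frac{|p|^2}{2H}-C\Big(\frac{\zeta^2}H+\frac{Lv^2}{H^2}\Big),\qquad EY^2\le C\Big(\frac{|p|^2+\zeta^2}H+\frac{Lv^2}{H^2}\Big).$$

**Proof.** By scaling, take $H=1$. If $\zeta^2>c_0$, both bounds follow from $|Y|\le\log2$ once $C$ is large relative to $1/c_0$. So assume $\zeta^2\le c_0$, which gives $|d|^2,|d'|^2\le4c_0$. Below, $C'$ is absolute and does not depend on $c_0$.

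In the damped version, $\psi(U)=U(1-V)$ with $0\le V\le\min(1,|U|^2/2)$. Hence
$$E\psi(U)-d=-d\,EV-E[(U-d)V].$$
Here $EV\le(|d|^2+Lv)/2\le3c_0$ and $|E[(U-d)V]|^2\le vEV^2\le v(|d|^2+Lv)/2$. Consequently,
$$|E\psi(U)-p|^2\le C'(c_0|p|^2+\zeta^2+Lv^2).$$
This is immediate in the undamped version, and it holds for $U'$ too.

Put $W=\langle\psi(U),\psi(U')\rangle$. The inequality $\langle x,x'\rangle\ge\frac34|p|^2-\frac52(|x-p|^2+|x'-p|^2)$ gives
$$EW\ge(\tfrac34-C'c_0)|p|^2-C'(\zeta^2+Lv^2).$$
Since $|W|\le|\langle U,U'\rangle|$,
$$EW^2\le|d|^2|d'|^2+v(|d|^2+|d'|^2)+Lv^2\le C'c_0(|p|^2+\zeta^2)+Lv^2.$$
Now use $Y\ge W-W^2$ and $|Y|\le2|W|$, and take $c_0$ small. □

**Lemma 6.5.** *Let Assumptions 1–3 hold, with $\rho\ge n^{-r/(2r+1)}$ in the damped version. There are constants $C_0,C_1\ge2$ and $c_1>0$ such that, for large $n$, the conditions $R=\Delta/\rho\ge C_1$ and $C_0\Delta^{2-1/s}\le H\le2C_0\Delta^{2-1/s}$ imply*
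$$P(S\le c_1R^{1/s})\le C(R^{-1/s}+n^{-\kappa}).$$

**Proof.** Take $Z_k^*$ from Lemma 6.2 and $p_i$ from Lemma 6.3, with $\theta$ to be chosen. Apply Lemma 6.4 to each $W_{ij}^*$, with $p=p_i-p_j$ and $v=C/m$. Assumption 3 gives
$$v\le C\rho^{2-1/s},\qquad Lv^2\le Cn^{-2}\rho^{-1/r-2/s}\le C\rho^{4-1/s}.$$
If $\rho\ge n^{-r/(2r+1)}$, it also gives $Lv\le Cn^{-1}\rho^{-\nu}\le C\rho^{2-1/s}$. Since $s\ge1/2$ and $\rho\le\Delta$, the conditions of Lemma 6.4 hold for large $C_0$, and $Lv^2\le CH\Delta^2/C_0$.

By Lemma 6.3,
$$\frac{J^2\Delta^2}2\le\sum_{i<j}|p_i-p_j|^2\le2J^2\Delta^2,\qquad\sum_{i<j}\zeta_{ij}^2\le2\theta J^2\Delta^2.$$
Put $x=J\Delta^2/H$. Choosing first $\theta$ small and then $C_0$ and $C_1$ large, we obtain
$$ES^*\ge x\Big(\frac18-C\theta-\frac C{C_0}\Big)\ge\frac x{10}.$$
The statistic $S^*$ is the average over $h=1,\dots,2J$ of the sums $\sum_{i<j,\,i+j=h}\Lambda(W^*_{ij})$, and each such sum has independent terms. Therefore
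$$\operatorname{Var}S^*\le\frac1{2J}\sum_{i<j}E\Lambda(W_{ij}^*)^2\le Cx.$$
Lemma 6.3 also gives $\bar d\le C\Delta$, so $E|S-S^*|\le Cn^{-\kappa}x$. By the inequalities of Chebyshev and Markov, $P(S\le x/20)\le C(1/x+n^{-\kappa})$. Finally, $\rho\le M/C_1$ is small, so $J\asymp\rho^{-1/s}$ and $x\asymp R^{1/s}$. □

The last lemma supplies the alternatives for all three lower bounds.

**Lemma 6.6.** *There is $b_0>0$ with the following property. Let $c(u,l)=\mathbf 1\{l=0\}+c_1(u,l)$, where $c_1$ is smooth in $u$ and vanishes for $l>L$, and $0\le L\log_2n\le n^{s/(s+r)}$. Suppose that $1\le K_0\le n$, $B\le b_0\min\{K_0^{-s},(1+L)^{-r}\}$ and*
$$\|\partial_u^ic_1\|\le BK_0^i\quad(i=0,1,\lfloor s\rfloor+1),\qquad\sum_l\max_{t\le n}|c_1(t/n,l)|\le\frac14.$$
*Then there is a centered Gaussian vector with $EX_tX_{t+l}=c(t/n,l)$, and it satisfies Assumptions 1 and 2.*

**Proof.** The sum in Assumption 1(i) is at most $n^{-2}\|\partial_uc_1\|^2\le b_0^2K_0^{2-2s}/n^2\le b_0^2/n$. Taylor approximation gives
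$$\|c-\Pi_Kc\|\le CB\min\{1,(K_0/K)^{\lfloor s\rfloor+1}\}\le CB(K_0/K)^s,$$
which is (ii). Part (iii) follows from the bound on $B$.

Write the covariance matrix as $I+G$. The norm $N(G)=\sum_j\max_t|G_{t,t+j}|$ is submultiplicative and dominates the operator norm, and $N(G)\le1/2$. Take $X=(I+G)^{1/2}\varepsilon$ with standard Gaussian $\varepsilon$, and expand the root in its binomial series, whose coefficients have modulus at most one. The matrix $G^k$ has bandwidth at most $kL$, and $\|\varepsilon_1-\varepsilon_1'\|_4\le2$. Hence $\Theta(0)\le2\sum_{k\ge0}2^{-k}=4$ and $\Theta(n^{s/(s+r)})\le2\sum_{k\ge\log_2n}2^{-k}\le4/n$. □

**Proof of Theorem 3.1.** Let $F$ be the common law of the $Z_k$. Fix $h$, and order the pairs $i<j$ with $i+j=h$ by increasing $j-i$. There are at most $J/2$ of them. The $\sigma$-fields
$$\mathcal G_{ij}=\sigma(Z_k:\ 2i\le k\le2j-1)$$
increase along this order, and $W_{ij}$ is measurable with respect to the next one. Put $e_{ij}=E(\chi(W_{ij})|\mathcal G_{ij})$. Successive conditioning shows that
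$$\mathcal M_h=\prod_{i<j,\ i+j=h}\frac{1+\chi(W_{ij})}{1+e_{ij}}$$
has expectation one. By $\log(1+e_{ij})\le|e_{ij}|$ and concavity of the logarithm,
$$S\le\log\Big(\frac1{2J}\sum_{h=1}^{2J}\mathcal M_h\Big)+\frac1{2J}\sum_{i<j}|e_{ij}|.\tag{6.4}$$
The first term exceeds $x$ with probability at most $e^{-x}$.

To bound $e_{ij}$, let $V=\psi(Z_{2i}-Z_{2j-1})$, which is $\mathcal G_{ij}$-measurable, and define
$$\varphi(z,z')=\chi(\langle V,\psi(z-z')\rangle/H),\qquad\varphi_1(z)=\int\varphi(z,z')F(dz').$$
As $\varphi$ is antisymmetric, $\int\varphi_1dF=0$. Thus
$$e_{ij}=E\{\varphi(Z_{2i-1},Z_{2j})-\varphi_1(Z_{2i-1})\,|\,\mathcal G_{ij}\}+\Big[E\{\varphi_1(Z_{2i-1})|\mathcal G_{ij}\}-\int\varphi_1dF\Big].$$
In the first term, condition also on $Z_{2i-1}$. Then $E|e_{ij}|$ is at most the sum of two quantities of the form
$$E\Big|E\{\tilde\varphi(Z)|\mathcal A\}-\int\tilde\varphi\,dF\Big|.\tag{6.5}$$
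Here $\tilde\varphi$ is an $\mathcal A$-measurable random function, and $Z$ is either $Z_{2j}$ or $Z_{2i-1}$. In each case the observations entering $Z$ lie entirely on one side of those generating $\mathcal A$, at distance more than $m$.

Since $\tilde\varphi$ takes values in $[-1/2,1/2]$, (6.5) is at most the expected total variation distance between the conditional law of $Z$ and $F$. This is at most $\beta(m)$.

In the damped version, $|\langle V,\psi\rangle|/H\le1/e$, so $\chi$ has no effect. For $\omega\sim\mathcal N(0,H^{-1}I)$,
$$\varphi(z,z')=E_\omega\big[\langle V,\omega\rangle\sin\langle\omega,z-z'\rangle\big].$$
Let $\Phi(z)=(\cos\langle\omega,z\rangle,\sin\langle\omega,z\rangle)$, a unit vector in the Hilbert space of square integrable $\mathbb R^2$-valued functions of $\omega$. By the addition formula, $\varphi$ is, in either argument, the inner product of $\Phi$ with a vector of norm $|V|/\sqrt H\le e^{-1/2}$. The same representation and bound hold for the average $\varphi_1$. By Lemma 6.1, (6.5) is at most $8e^{-1/2}\alpha(m)\le5\alpha(m)$.

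The last term in (6.4) therefore has expectation at most $5J\alpha(m)\le n\alpha(m)/m$ in the damped version, and at most $J\beta(m)\le n\beta(m)/m$ in the undamped version. Markov's inequality completes the proof. □

**Proof of Theorem 3.2.** Since $m\ge m_n$, we have $na(m)\le m$. Theorem 3.1 then gives $P(S>t(w))\le w$, and the weights in (3.2) sum to $\eta$.

For a stationary process satisfying Assumption 2, the $Z_k^*$ of Lemma 6.2 are i.i.d. For $S^*$ the last term in (6.4) vanishes, so $P(S^*>\log(2/w))\le w/2$. We may take $\bar d=0$, and $J\rho^2\le H_q$. Hence $E|S-S^*|\le Cn^{-\kappa}\le1$ for large $n$, and again $P(S>t(w))\le w$. □

**Proof of Theorem 4.1.** Consider an alternative with $R'=\Delta/\rho\ge R$. Some $H_q$ with $1\le q\le C\log R'$ satisfies the condition of Lemma 6.5. Its critical value is at most $C\eta^{-1}\log^2R'$, which is smaller than $c_1R'^{1/s}$ for $R'\ge C_\eta$. Apply Lemma 6.5. □

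**Proof of Theorem 4.2.** The upper bounds follow from Theorems 3.2 and 4.1 with $\rho=\rho_n^*$ and arbitrarily small $\eta$. Note that $\rho_n^0\ge n^{-r/(2r+1)}$ when $s\le r$. Since $\mathcal H_\beta\subset\mathcal H_\alpha$, it suffices to prove the lower bound for $\mathcal H_\beta$. We treat separately those $n$ for which each term in (2.1) is the maximum.

*The term $(m_n/n)^s$.* When this term is the maximum, $m_n\ge n(\rho_n^0)^{1/s}\to\infty$. Let $b\ge0$ be smooth, supported in $(0,1)$, with $\int b^2=1$. Fix a large $D$ and a small $\tau>0$, and put
$$\ell=\Big\lfloor\frac{m_n-1}{8D}\Big\rfloor,\qquad A=\frac\tau D\Big(\frac\ell n\Big)^{s-1/2}.$$
Let $\xi_j$, $j\in\mathbb Z$, be i.i.d. Bernoulli variables with mean $D/n$, independent of standard Gaussian white noise $\varepsilon_t$. Define the strictly stationary process
$$X_t=\Big\{1+A\sum_j\xi_jb\Big(\frac{t-j}\ell\Big)\Big\}^{1/2}\varepsilon_t.$$

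We first check that it belongs to the null hypothesis. Clearly $\beta(k)=0$ for $k\ge\ell$. Replacing the $\xi_j$, $j\le0$, by independent copies makes $(X_t)_{t\ge1}$ independent of $(X_t)_{t\le0}$, and changes it with probability at most $2\ell D/n$. For $k<\ell$, the definition of $m_n$ therefore gives
$$\beta(k)\le\frac{2\ell D}n\le\frac{m_n-1}n<a(m_n-1)\le a(k).$$

Given $\xi$, the observations are Gaussian as in Lemma 6.6, with $L=0$ and $c_1(u,0)=A\sum_j\xi_jb((nu-j)/\ell)$. With probability at least $1-e^{-D/2}-1/(2D)$, at least one bump lies inside $[0,n]$ and at most $4D$ bumps meet this interval. On that event, Lemma 6.6 applies with $K_0=n/\ell$ and $B=C\tau K_0^{-s}$, provided $\tau$ is small. Moreover, the support of $c_1$ has measure at most $4D\ell/n\le1/2$, so that
$$\Delta^2\ge\frac12\int_0^1c_1(u,0)^2du\ge\frac{\tau^2}{2D^2}\Big(\frac\ell n\Big)^{2s}.$$
Thus $\Delta\ge c_D(m_n/n)^s$ for some $c_D>0$ and all large $n$.

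If a null law is a mixture that gives weight at least $1-\delta'$ to members of $\mathcal F_n(\rho)$, then the minimax risk at $\rho$ is at least $1-\delta'$. Hence
$$\mathcal R_n(\mathcal H_\beta,c_D(m_n/n)^s)\ge1-e^{-D/2}-\frac1{2D},$$
and $D$ is arbitrary.

*The term $\rho_n^0$.* Let $P_0\in\mathcal H_\beta$ be the law of standard Gaussian white noise. Write $\rho=\rho_n^0$, $K=\lceil\rho^{-1/s}\rceil$, $L=\lceil\rho^{-1/r}\rceil$ and $A=\tau\rho/\sqrt L$. Let $\tilde b$ be smooth, supported in $(0,1)$, with $\int\tilde b=0$ and $\int\tilde b^2=1$. For independent random signs $\sigma_{kl}$, put
$$c_1(u,l)=A\sum_{k=1}^K\sigma_{kl}\,\tilde b(Ku-k+1),\qquad1\le l\le L,$$
and $c_1=0$ for other $l$. Then $\Delta=\tau\rho$, and $AL\to0$ because $r>1/2$. For small $\tau$, Lemma 6.6 shows that the resulting Gaussian laws $P_\sigma$ belong to $\mathcal F_n(\tau\rho)$.

Their covariance matrices are $I+G_\sigma$ with $G_\sigma=\sum\sigma_{kl}B_{kl}$, where the $B_{kl}$ have disjoint supports and $\|B_{kl}\|_F^2\le CA^2n/K$. Each $B_{kl}$ has the form $N+N^\top$ for a weighted shift $N$. The inequality $B_{kl}^2\preceq2(NN^\top+N^\top N)$ has a diagonal right-hand side, and summing it gives $\sum B_{kl}^2\preceq C\rho^2I$. We use the matrix Rademacher inequality (Tropp (2012)),
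$$P(\|G_\sigma\|_{\rm op}\ge x)\le2n\exp\Big(-\frac{x^2}{2\|\sum B_{kl}^2\|_{\rm op}}\Big).$$
It shows that $\mathcal E=\{\|G_\sigma\|_{\rm op}\le C\rho\sqrt{\log n}\}$ has probability tending to one.

For $\sigma,\sigma'\in\mathcal E$ and large $n$, Gaussian integration and the series for $\log\det$ give
$$\int\frac{dP_\sigma\,dP_{\sigma'}}{dP_0}=\det(I-G_\sigma G_{\sigma'})^{-1/2}\le\exp\Big\{\frac12\operatorname{tr}(G_\sigma G_{\sigma'})+\|G_\sigma G_{\sigma'}\|_F^2\Big\}.$$
The last term is at most $Cn\rho^4\log n$, which tends to zero since $\nu<4$. For independent $\sigma,\sigma'$,
$$E\exp\Big\{\frac12\operatorname{tr}(G_\sigma G_{\sigma'})\Big\}=\prod_{k,l}\cosh\Big(\frac12\|B_{kl}\|_F^2\Big)\le\exp\Big(\frac{C\tau^4n^2\rho^4}{KL}\Big)\le e^{C\tau^4}.$$
The mixture of the $P_\sigma$ conditioned on $\mathcal E$ thus has chi-square divergence from $P_0$ at most $e^{C\tau^4}-1+o(1)$. Consequently,
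$$\mathcal R_n(\mathcal H_\beta,\tau\rho_n^0)\ge1-\tfrac12(e^{C\tau^4}-1)^{1/2}-o(1).$$
As $\mathcal R_n$ is nonincreasing in the radius, the two bounds together prove the assertion. □

**Proof of Theorem 4.3.** Put
$$\rho=n^{-\mu}\ge\rho_n^0,\qquad\ell=\lceil n\rho^{1/s}\rceil,\qquad L=\lceil\rho^{-1/r}\rceil,\qquad A=\frac{\rho}{\sqrt L\log^3n}.$$
By (6.1), $L<\ell$ for large $n$. The definition of $\mu$ says that $\rho^{2+1/r}(n\rho^{1/s})^{1+\gamma}=1$, so $A^2\ell=o(\ell^{-\gamma})$.

Let $\theta=(\theta_{jl})$ be i.i.d. standard Gaussian variables and, with $b$ as above, let
$$g_l(x)=\ell^{-1/2}\sum_{j\in\mathbb Z}\theta_{jl}\,b\Big(\frac{x-j}\ell\Big),\qquad1\le l\le L.$$
Choose a smooth function $\Psi$ with $|\Psi'|\le1$, $|\Psi|\le2\log n$ and $\Psi(y)=y$ for $|y|\le\log n$. Define a symmetric matrix on $\mathbb Z$ by $G_{t,t+l}=A\Psi(g_l(t))$ for $1\le l\le L$, with all other entries on and above the diagonal equal to zero. Since $\gamma\le r-1/2$,
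$$\|G\|_{\rm op}\le4AL\log n=o(L^{-\gamma}).$$
Given $\theta$, let $X$ be centered Gaussian with covariance $I+G$. Unconditionally, $X$ is strictly stationary.

*The mixing coefficients.* For $k\ge\ell$, the past and the future are conditionally independent given $\theta$, and their conditional laws depend on disjoint sets of the $\theta_{jl}$. Hence $\alpha(k)=0$.

Let $k<\ell$, and let $E_1,E_2$ be events depending on finitely many $X_t$ with $t\le0$ and $t\ge k$, respectively. Then
$$\operatorname{Cov}(\mathbf 1_{E_1},\mathbf 1_{E_2})=E\operatorname{Cov}(\mathbf 1_{E_1},\mathbf 1_{E_2}|\theta)+\operatorname{Cov}\{P(E_1|\theta),P(E_2|\theta)\}.$$
The first term vanishes for $k>L$. For $k\le L$, we use the fact that the maximal correlation of jointly Gaussian vectors equals their largest canonical correlation. It bounds this term by $2\|G\|_{\rm op}=o(L^{-\gamma})$.

For the second term, differentiate with respect to $\theta$ in a unit direction $y$, and denote the derivative by a dot. The square of the derivative of $P(E_i|\theta)$ is at most the Fisher information of the relevant coordinates. As $I+G\succeq I/2$, this is at most
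$$2\|\dot G\|_F^2\le4A^2\sum_{l,t}\Big\{\ell^{-1/2}\sum_jy_{jl}\,b\Big(\frac{t-j}\ell\Big)\Big\}^2\le CA^2\ell,$$
by Young's convolution inequality. The Gaussian Poincaré inequality gives $\operatorname{Var}P(E_i|\theta)\le CA^2\ell=o(\ell^{-\gamma})$. Thus $\alpha(k)\le k^{-\gamma}$ for all $k$ when $n$ is large.

*The conditional laws.* Put $c_1(u,l)=Ag_l(nu)$ for $1\le l\le L$, and $K_0=n/\ell$. With probability tending to one, $|g_l(t)|\le\log n$ for all $1\le t\le n$ and $l\le L$, so the truncation $\Psi$ has no effect on the sample. Also $E\|\partial_u^ic_1\|^2\le CA^2LK_0^{2i}$. By Markov's inequality, Lemma 6.6 applies with $B=\rho/\log^2n$, with probability tending to one.

Finally,
$$\Delta^2=A^2\sum_{l=1}^L\Big\{\int_0^1g_l(nu)^2du-\Big(\int_0^1g_l(nu)du\Big)^2\Big\}.$$
The summands are i.i.d. with bounded second moments. Their mean tends to one, because $\ell\to\infty$ and $\ell/n\to0$. Hence $\Delta\ge\rho/\log^4n$ with probability tending to one. The null law is therefore a mixture giving weight $1-o(1)$ to $\mathcal F_n(\rho/\log^4n)$, which proves the first assertion.

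For the second, note that $\gamma^*<1/(2s)<r-1/2$. At $\gamma=\gamma^*$ we have $\rho_n^*\asymp\rho_n^0$ and
$$\frac1\mu-\frac{4+\nu}2=\frac{1/r-1/s}{2(1+\gamma^*)}>0.$$
All exponents involved are continuous in $\gamma$. □

**Proof of Theorem 5.1.** The level follows from Theorem 3.1 and the union bound. If the alternative is nonempty and $n$ is large, $\mathcal T_n$ contains a triple satisfying the conditions of Lemma 6.5 with $\rho=\rho_n^*$. The critical value is $O(\log^3n)$, whereas $R^{1/s}\ge\log^4n$. □

## References

Berbee, H.C.P. (1979). *Random Walks with Stationary Increments and Renewal Theory*. Amsterdam: Mathematisch Centrum.

Brutsche, J. and Riepl, L. (2026). Sharp adaptive nonparametric testing for constant volatility. arXiv:2604.25668.

Butucea, C., Meister, A. and Rohde, A. (2024). Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. arXiv:2410.05751.

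Casini, A. and Perron, P. (2024). Change-point analysis of time series with evolutionary spectra. *J. Econometrics* **242**.

Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* **25**.

Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.

Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. *Ann. Probab.* **10**.

Dette, H., Preuß, P. and Vetter, M. (2011). A measure of stationarity in locally stationary processes with applications to testing. *J. Amer. Statist. Assoc.* **106**.

Diebold, F.X. and Inoue, A. (2001). Long memory and regime switching. *J. Econometrics* **105**.

Ding, X. and Zhou, Z. (2023). Autoregressive approximations to nonstationary time series with inference and applications. *Ann. Statist.* **51**.

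Dwivedi, Y. and Subba Rao, S. (2011). A test for second-order stationarity of a time series based on the discrete Fourier transform. *J. Time Series Anal.* **32**.

Ingster, Yu.I. and Suslina, I.A. (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models*. New York: Springer.

Khaleghi, A. and Lugosi, G. (2023). Inferring the mixing properties of a stationary ergodic process from a single sample-path. *IEEE Trans. Inform. Theory* **69**.

Krivine, J.-L. (1979). Constantes de Grothendieck et fonctions de type positif sur les sphères. *Adv. Math.* **31**.

Nadin, I., Krivobokova, T. and Enikeeva, F. (2026). Nonparametric two sample test of spectral densities. arXiv:2602.10774.

Paparoditis, E. (2009). Testing temporal constancy of the spectral structure of a time series. *Bernoulli* **15**.

Paparoditis, E. and Preuß, P. (2016). On local power properties of frequency domain-based tests for stationarity. *Scand. J. Statist.* **43**.

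Preuß, P., Vetter, M. and Dette, H. (2013). A test for stationarity based on empirical processes. *Bernoulli* **19**.

Priestley, M.B. and Subba Rao, T. (1969). A test for non-stationarity of time-series. *J. Roy. Statist. Soc. Ser. B* **31**.

Saha, A. and Ramdas, A. (2024). Testing exchangeability by pairwise betting. In *Proceedings of AISTATS*.

Shekhar, S. and Ramdas, A. (2024). Nonparametric two-sample testing by betting. *IEEE Trans. Inform. Theory* **70**.

Tropp, J.A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12**.

Wu, W.B. (2005). Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* **102**.

Yang, J. and Zhou, Z. (2022). Spectral inference under complex temporal dynamics. *J. Amer. Statist. Assoc.* **117**.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* **22**.
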